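\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\caC}{{\mathcal C}}

\begin{document}

\title{Cluster expansions by edge contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small
{\bf Abstract.}
A short proof is given of Ueltschi's theorem on the convergence of cluster expansions, for complex measures and complex interactions that satisfy the Koteck\'y--Preiss criterion. Sums over connected graphs are reduced by contracting one edge at a time, and the induction step takes one line. The proof involves no trees, no set partitions, and no Kirkwood--Salsburg hierarchy. The method also yields the correlation functions and the criterion of Fern\'andez and Procacci.

\vspace{1mm}
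\noindent
{\it 2020 Math.\ Subj.\ Class.:} 82B05, 82B21.
}
\end{quote}

\section{Introduction}

A cluster expansion writes the logarithm of a partition function as a sum over connected graphs. These graphs are too numerous to be estimated one by one, so a proof of convergence has to exhibit cancellations. Introductions to the subject are Chapter 4 of \cite{Rue} and Chapter 5 of \cite{FV}. The usual condition for convergence is due to Koteck\'y and Preiss \cite{KP}. For discrete polymers with hard cores there are short proofs by induction on the set of polymers \cite{Dob,Mir,Fia}.

Ueltschi \cite{Uel} extended the criterion to a complex measure on an arbitrary space and to complex interactions, where those inductions do not apply. Three methods are in use on general spaces. The first removes a vertex and sums over the partitions of the other vertices into connected components \cite{Uel}. The second bounds connected graphs by trees, and then sums over trees \cite{Pen,PU}. The third introduces graphs with any number of roots, removes a root, and sums over the possible sets of its neighbors; this is the Kirkwood--Salsburg hierarchy, see \cite{JK} for real potentials. In each method one step creates arbitrarily many new objects (components, subtrees, or roots), which must be counted and then resummed into an exponential.

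The purpose of this note is to prove Ueltschi's theorem in full without any such resummation. We keep a single root, and we allow its interaction with the other vertices to be a variable function $f$. When the root absorbs one neighbor, we get a sum of the same kind, with one vertex less and with another $f$. This is the linear identity \eqref{contract} below. The only counting needed for convergence is then $n/n!=1/(n-1)!$, and the exponential comes from $1+\int_0^1 x\e{tx}\,\dd t=\e{x}$.

The closest earlier argument is that of Kondratiev, Kuna, and Oliveira \cite{KKO}, who study the uniqueness of Gibbs measures for real pair potentials. They integrate Bogoliubov's equation for the generating functional \cite{Bog} along a ray, and they show that the resulting linear operator is a contraction, at small activity, on entire functionals of exponential type. Identity \eqref{contract} is a version of that equation for graph sums with fixed arguments, and \eqref{step} is a weighted version of their estimate. The observation made here is that the equation holds before any integration over $\mu$, by contraction of an edge. This lets us put absolute values inside the integrals, as the theorem requires, and no fixed point argument is needed. Other ingredients are also borrowed. Interpolation parameters were used in related ways by Meeron \cite{Mee} and by Brydges and Federbush \cite{BF}, and recursions over modified activities by Michelen and Perkins \cite{MP}. The rules for contracting an edge and for merging parallel edges are standard for the Tutte polynomial \cite{Sok}. Induction on the order of truncation is taken from \cite{Uel}.

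Section \ref{secclexp} contains the theorem and its complete proof. The remaining sections are complements: correlation functions in Section \ref{seccorr}, and a sharper criterion and an example in Section \ref{secill}.

\section{Cluster expansions}
\label{secclexp}

We are given a measurable space $\bbA$, a complex measure $\mu$ on it with finite total variation $|\mu|$, and a symmetric measurable function $\zeta:\bbA\times\bbA\to\bbC$. We write $\int\dd\mu^n$ for the integral over $A_1,\dots,A_n$ with the product measure; there is no integration when $n=0$. Empty products are equal to 1. The {\it partition function} is
\begin{equation}
\label{defZ}
Z=\sum_{n\geq0}z_n,\qquad
z_n=\frac1{n!}\int\dd\mu^n\prod_{1\leq i<j\leq n}\bigl(1+\zeta(A_i,A_j)\bigr).
\end{equation}
With $\caC_n$ the set of connected simple graphs on $\{1,\dots,n\}$, we set
\begin{equation}
\label{defphi}
\varphi(A_1,\dots,A_n)=\frac1{n!}\sum_{G\in\caC_n}\;\prod_{\{i,j\}\in G}\zeta(A_i,A_j).
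\end{equation}
In particular $\varphi(A_1)=1$. The following is Theorem 1 of \cite{Uel}.

\begin{theorem}[Cluster expansion]
\label{thmclexp}
Suppose that $|1+\zeta|\leq1$ everywhere. Let $a:\bbA\to[0,\infty)$ be a measurable function that satisfies $\int\dd|\mu|(A)\e{a(A)}<\infty$ and
\begin{equation}
\label{KP}
\int\dd|\mu|(A')\,|\zeta(A,A')|\e{a(A')}\leq a(A)\qquad\text{for all }A\in\bbA.
\end{equation}
Then
$$
Z=\exp\Bigl\{\sum_{n\geq1}\int\dd\mu^n\,\varphi(A_1,\dots,A_n)\Bigr\},
$$
where $\sum_{n\geq1}\int\dd|\mu|^n\,|\varphi|<\infty$. Moreover, every $A_1\in\bbA$ satisfies
\begin{equation}
\label{bound}
1+\sum_{n\geq2}n\int\dd|\mu|(A_2)\dots\int\dd|\mu|(A_n)\,|\varphi(A_1,\dots,A_n)|\leq\e{a(A_1)}.
\end{equation}
\end{theorem}

\begin{proof}
We prove an inequality that is more general than \eqref{bound}. Call a measurable function $f:\bbA\to\bbC$ a {\it field} if $|1+f|\leq1$, and let
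$$
\|f\|=\int\dd|\mu|(A)\,|f(A)|\e{a(A)},
$$
which is finite since $|f|\leq2$. By assumption, $\zeta_A=\zeta(A,\cdot)$ is a field and $\|\zeta_A\|\leq a(A)$.

Add to $\{1,\dots,n\}$ a vertex 0, the root. For $i,j\geq1$, give the weight $f(A_j)$ to the edge $\{0,j\}$ and the weight $\zeta(A_i,A_j)$ to the edge $\{i,j\}$. The weight of a graph is the product of the weights of its edges. Let $u_n(f;A_1,\dots,A_n)$ be the total weight of the connected graphs on $\{0,\dots,n\}$; thus $u_0=1$. We claim that for all $N\geq0$ and all fields $f$,
\begin{equation}
\label{claim}
S_N(f):=\sum_{n=0}^N\frac1{n!}\int\dd|\mu|^n\,|u_n(f;A_1,\dots,A_n)|\leq\e{\|f\|}.
\end{equation}
The case $f=\zeta_{A_1}$ gives \eqref{bound}, because $u_{n-1}(\zeta_{A_1};A_2,\dots,A_n)=n!\,\varphi(A_1,\dots,A_n)$.

For $t\in[0,1]$ and $A\in\bbA$, define $f_{t,A}$ by $1+f_{t,A}=(1+tf)(1+\zeta_A)$. The unit disc is convex, so $|1+tf|\leq1$. Hence $f_{t,A}=tf+(1+tf)\zeta_A$ is a field, and
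\begin{equation}
\label{norm}
\|f_{t,A}\|\leq t\|f\|+a(A).
\end{equation}

The key is the following identity, valid for $n\geq1$:
\begin{equation}
\label{contract}
u_n(f;A_1,\dots,A_n)=\sum_{i=1}^n f(A_i)\int_0^1\dd t\;u_{n-1}\bigl(f_{t,A_i};(A_j)_{j\neq i}\bigr).
\end{equation}
To see it, consider the polynomial $t\mapsto u_n(tf;A_1,\dots,A_n)$. It vanishes at $t=0$, since the root has a neighbor in every connected graph. By the product rule its derivative is $\sum_i f(A_i)W_i$, where $W_i$ is the sum, over the connected graphs that contain $\{0,i\}$, of the product of the weights of the other edges. Contract $\{0,i\}$ into a new root. A graph containing this edge is connected if and only if its contraction is. Edges that avoid $0$ and $i$ are unchanged. An edge between the new root and $j$ comes from $\{0,j\}$, from $\{i,j\}$, or from both, independently for each $j$, and these three possibilities have total weight
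$$
tf(A_j)+\zeta(A_i,A_j)+tf(A_j)\,\zeta(A_i,A_j)=f_{t,A_i}(A_j).
$$
So $W_i=u_{n-1}(f_{t,A_i};(A_j)_{j\neq i})$, and \eqref{contract} follows by integrating over $t$.

We now obtain \eqref{claim} by induction on $N$, starting from $S_0=1$. Insert \eqref{contract} in $S_N(f)$ and use the triangle inequality. The $n$ terms have the same integral, which turns $1/n!$ into $1/(n-1)!$. By Tonelli's theorem, the induction hypothesis, and \eqref{norm},
\begin{equation}
\label{step}
S_N(f)\leq1+\int_0^1\!\dd t\int\dd|\mu|(A)\,|f(A)|\,S_{N-1}(f_{t,A})
\leq1+\int_0^1\!\dd t\,\|f\|\e{t\|f\|}=\e{\|f\|}.
\end{equation}
This establishes \eqref{claim} and \eqref{bound}. Integrating \eqref{bound} over $A_1$ gives $\sum_n n\int\dd|\mu|^n|\varphi|<\infty$, hence absolute convergence.

There remains the classical identification of the logarithm. Let $c_n=\int\dd\mu^n\varphi$. Expand the product in \eqref{defZ} as a sum over all graphs on $\{1,\dots,n\}$. If the component of the vertex 1 has $k$ vertices, they can be chosen in $\binom{n-1}{k-1}$ ways, and the graph on the other vertices is arbitrary. Thus for $n\geq1$,
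$$
n!\,z_n=\sum_{k=1}^n\binom{n-1}{k-1}\,k!\,c_k\,(n-k)!\,z_{n-k},
\qquad\text{that is,}\qquad
nz_n=\sum_{k=1}^n kc_k\,z_{n-k}.
$$
We have $|z_n|\leq|\mu|(\bbA)^n/n!$ and $\sum n|c_n|<\infty$. The series $F(s)=\sum_{n\geq0}z_ns^n$ and $C(s)=\sum_{n\geq1}c_ns^n$ are therefore continuously differentiable on $[0,1]$, and $F'=C'F$. Then $F\e{-C}$ is constant and equal to 1, and $Z=F(1)=\e{C(1)}$.
\end{proof}

\section{Correlation functions}
\label{seccorr}

Several fixed elements of $\bbA$ act on the others as a single field, so \eqref{claim} also controls correlations. For $m\geq1$, let
\begin{align*}
Z(A_1,\dots,A_m)&=\sum_{n\geq0}\frac1{n!}\int\dd\mu(A_{m+1})\dots\int\dd\mu(A_{m+n})\prod_{1\leq i<j\leq m+n}\bigl(1+\zeta(A_i,A_j)\bigr),\\
\hat Z(A_1,\dots,A_m)&=\sum_{n\geq0}\frac{(m+n)!}{n!}\int\dd\mu(A_{m+1})\dots\int\dd\mu(A_{m+n})\,\varphi(A_1,\dots,A_{m+n}).
\end{align*}
The identity below is Theorem 2 of \cite{Uel}. The bound is known as well; see \cite{JK} for real potentials.

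\begin{theorem}[Correlation functions]
\label{thmcorr}
In the setting of Theorem \ref{thmclexp}, the sum and the integrals that define $\hat Z$ converge absolutely, and
$$
\frac{Z(A_1,\dots,A_m)}Z=\sum_{\{V_1,\dots,V_k\}}\;\prod_{\ell=1}^k\hat Z\bigl((A_i)_{i\in V_\ell}\bigr),
$$
with $\{V_1,\dots,V_k\}$ running through the partitions of $\{1,\dots,m\}$. The modulus of this ratio is at most $\exp\sum_{i=1}^m a(A_i)$.
\end{theorem}

\begin{proof}
We use Ruelle's product \cite{Rue}. For measurable functions $g,h$ of finite sequences $B=(B_1,\dots,B_n)$ in $\bbA$, let
$$
\langle g\rangle=\sum_{n\geq0}\frac1{n!}\int\dd\mu^n\,g,\qquad
(g*h)(B)=\sum_{J\subset\{1,\dots,n\}}g\bigl((B_j)_{j\in J}\bigr)\,h\bigl((B_j)_{j\notin J}\bigr).
$$
Call $g$ summable if $\sum_n\frac1{n!}\int\dd|\mu|^n|g|<\infty$. If $g$ and $h$ are summable, Fubini's theorem shows that $g*h$ is summable and that $\langle g*h\rangle=\langle g\rangle\langle h\rangle$.

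Consider graphs with $m$ fixed vertices carrying $A_1,\dots,A_m$ and $n$ other vertices carrying $B_1,\dots,B_n$, all edges being weighted by $\zeta$. Let $\psi(B)$ be the total weight of those graphs in which every component contains a fixed vertex. This condition does not involve the edges between fixed vertices. Summing over these edges and merging the fixed vertices into one root, we get
$$
\psi(B)=u_n(f;B)\prod_{1\leq i<j\leq m}\bigl(1+\zeta(A_i,A_j)\bigr),\qquad
1+f=\prod_{i=1}^m(1+\zeta_{A_i}).
$$
Repeated use of \eqref{norm} with $t=1$ gives $\|f\|\leq\sum_i a(A_i)$. By \eqref{claim}, $\psi$ is summable and $|\langle\psi\rangle|\leq\exp\sum_i a(A_i)$. Splitting off the components without fixed vertices shows that the total weight of all graphs is $\psi*w$, where $w(B)=\prod_{i<j}(1+\zeta(B_i,B_j))$. Hence $Z(A_1,\dots,A_m)=\langle\psi\rangle Z$, and $Z\neq0$ by Theorem \ref{thmclexp}.

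Next, let $\phi_V(B)=(|V|+n)!\,\varphi((A_i)_{i\in V},B)$. Decomposing graphs into their components gives
$$
\psi=\sum_{\{V_1,\dots,V_k\}}\phi_{V_1}*\dots*\phi_{V_k}.
$$
The term $k=1$ is $\phi_{\{1,\dots,m\}}$, and the other terms involve smaller sets only. So all $\phi_V$ are summable, by induction on $m$. Since $\langle\phi_V\rangle=\hat Z((A_i)_{i\in V})$, the identity follows by applying $\langle\cdot\rangle$.
\end{proof}

\section{Illustrations}
\label{secill}

We first run the induction with another majorant, and we then test the estimates on the smallest possible system.

\subsection{The criterion of Fern\'andez and Procacci}

For a bounded measurable function $g\geq0$ on $\bbA$, let
$$
\Xi(g)=\sum_{n\geq0}\frac1{n!}\int\dd|\mu|^n\prod_{i=1}^n g(A_i)\e{a(A_i)}\prod_{1\leq i<j\leq n}|1+\zeta(A_i,A_j)|.
$$
As $\Xi(g)\leq\e{\|g\|}$, the condition
\begin{equation}
\label{FPcrit}
\Xi(|\zeta_A|)\leq\e{a(A)}\qquad\text{for all }A\in\bbA
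\end{equation}
is weaker than \eqref{KP}. It was found in \cite{FP} for hard-core polymers, and it was extended to soft and continuous systems in \cite{Far,Jan}. Let us check that Theorem \ref{thmclexp} holds with \eqref{FPcrit} in place of \eqref{KP}.

It is enough to show that $S_N(f)\leq\Xi(|f|)$ for all fields $f$, since this gives \eqref{bound} and the end of the proof is unchanged. The functional $\Xi$ is increasing. It also satisfies $\Xi(g+h)\leq\Xi(g)\,\Xi(h)$, as is seen by expanding $\prod_i(g+h)(A_i)$ and dropping the factors $|1+\zeta|\leq1$ between the two groups of variables. Writing $f_{t,A}=tf(1+\zeta_A)+\zeta_A$, we get $\Xi(|f_{t,A}|)\leq\Xi(t|f|\,|1+\zeta_A|)\e{a(A)}$. The first inequality of \eqref{step} does not use \eqref{KP}, and the induction step becomes
\begin{align*}
S_N(f)&\leq1+\int_0^1\dd t\int\dd|\mu|(A)\,|f(A)|\e{a(A)}\;\Xi\bigl(t|f|\,|1+\zeta_A|\bigr)\\
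&=1+\int_0^1\dd t\,\frac{\dd}{\dd t}\,\Xi(t|f|)=\Xi(|f|).
\end{align*}

\subsection{A space with one point}

Let $\bbA$ consist of one point, of mass $\mu>0$, and let $\zeta=-\varepsilon$ with $0<\varepsilon<1$. We write $\varphi_n$ for the value of \eqref{defphi}. Trees give the lowest order in $\varepsilon$, so Cayley's formula yields
$$
\lim_{\varepsilon\to0}\varepsilon^{1-n}\,n!\,|\varphi_n|=n^{n-2}.
$$
If $0<a\leq1$ and $\mu=a\e{-a}/\varepsilon$, then \eqref{KP} is an equality. As $\varepsilon\to0$, the left side of \eqref{bound} converges term by term to the classical tree series $\sum_{n\geq1}\frac{n^{n-1}}{n!}(a\e{-a})^{n-1}=\e{a}$. We recover the known fact that \eqref{bound} is sharp.

The article \cite{Uel} also contains a weighted estimate on the decay of correlations (Theorem 3 there), which we neither use nor reprove. The present example shows that its statement needs a correction. In the notation of that theorem, take $m=2$, $\mu=\e{-1}$, $a=1$, $b=0$, and $c=\log(1/\varepsilon)$. Then $\zeta_c=-1$ and $\gamma=1$, the assumptions hold, and the estimate reads
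$$
\sum_{n\geq2}n(n-1)\e{2-n}\,\varepsilon^{1-n}|\varphi_n|\leq2\e{3}.
$$
As $\varepsilon\to0$, the $n$-th term tends to $n^{n-2}\e{2-n}/(n-2)!$, which is asymptotic to $\e{2}/\sqrt{2\pi n}$. These limits are not summable, so the inequality fails for small $\varepsilon$. Theorems \ref{thmclexp} and \ref{thmcorr} are not affected.

\end{document}
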